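\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\W}{\mathscr{WAP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A zero-one law for enArity]{A zero-one law for the extreme non-Arens regularity of Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
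\keywords{Arens product, extremely non-Arens regular, weakly almost periodic functional, property (X), Schur property, Fig\`a-Talamanca Herz algebra, Segal algebra}
\subjclass[2020]{Primary 46H20; Secondary 43A15, 43A60, 46B03}

\begin{abstract}
Filali and Galindo showed that a Banach algebra $\mA$ has many functionals that are not weakly almost periodic when an $\ell^1$-base approximates two triangles of products in $\mA$. We replace the base by an arbitrary operator into an $\ell^1$-space, and obtain a criterion which in the countable case is also necessary. It follows that a separable semiprime Banach algebra that embeds, as a Banach space, in the predual of a von Neumann algebra is either Arens regular or extremely non-Arens regular. In the second case $\mA^*/\W(\mA)$ contains almost isometric copies of $\mA^*$.

Weak sequential completeness is not enough for this law: the dual of every separable Banach space occurs as $\mA^*/\W(\mA)$ for a separable commutative semisimple algebra with the Schur property. The criterion also shows, for every $1<p<\infty$, that the Fig\`a-Talamanca Herz algebra $A_p(G)$ of an infinite amenable group is never Arens regular, and is extremely non-Arens regular if $G$ is $\sigma$-compact.
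\end{abstract}
\maketitle

\section{Introduction}

The second dual of a Banach algebra $\mA$ carries two products, introduced by Arens \cite{arens}, and $\mA$ is \emph{Arens regular} when they coincide. Pym \cite{pym} identified the functionals on which they agree as the weakly almost periodic ones. The size of
\[Q(\mA)=\mA^*/\W(\mA)\]
is therefore a measure of irregularity. Granirer \cite{granirer} called $\mA$ \emph{extremely non-Arens regular} (enAr) when some closed subspace of $Q(\mA)$ has $\mA^*$ as a quotient. Filali and Galindo \cite{FG2} studied the stronger requirement that $Q(\mA)$ contain an isomorphic copy of $\mA^*$.

There are irregular algebras that are not enAr \cite{HN}, but the familiar irregular algebras of harmonic analysis tend to be enAr. The general explanation given so far is \cite[Theorem 3.9]{FG1}. Suppose that an $\ell^1(\eta)$-base approximates the upper and the lower triangle of an array of products $a_\alpha b_\beta$, and does so with certain injectivity properties. Then $Q(\mA)$ has $\ell^\infty(\eta)$ as a quotient, and $\mA$ is enAr provided that its density character $d(\mA)$ is at most $\eta$. In preduals of von Neumann algebras, orthogonal bases give $\ell^\infty(\eta)$ as a subspace, often isometrically \cite{FG2}. Esmailvandi, Filali and Galindo \cite[Theorem 7.2]{EFG} applied the criterion to a class of closed ideals. In all these results the base is built from additional structure, such as an approximate identity, a net converging to invariance or a cancellation law. We shall see that in a wide class of algebras irregularity alone is enough.

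Our main criterion, Theorem \ref{main}, needs no base. It asks for one operator $S$ from a subspace of $\mA$ into $\ell^1(\Gamma)$ such that $S^{**}$ carries the difference of two Arens products to a measure that is not concentrated on fewer than $\eta$ points. It contains \cite[Theorem 3.9]{FG1}, and relaxes the condition $d(\mA)\le\eta$ to $d(\mA^*)\le 2^\eta$. When $S$ is defined on all of $\mA$, it gives almost isometric copies of $\ell^\infty(\eta)$ inside $Q(\mA)$. For $\eta=\omega$ it leads to a necessary and sufficient condition, valid in every Banach algebra, for $\mA^*$ to contain a copy of $\ell^\infty$ that survives in $Q(\mA)$ (Theorem \ref{char}).

The consequences are strongest for algebras with property (X) of Godefroy and Talagrand. This is a Banach space property, enjoyed by all closed subspaces of von Neumann algebra preduals. For such an algebra, whatever its product, $Q(\mA)$ is reflexive or contains $\ell^\infty$ (Theorem \ref{dich}). Hence \emph{a separable semiprime Banach algebra with property} (X) \emph{is either Arens regular or enAr}, and in the latter case $Q(\mA)$ contains $\mA^*$ almost isometrically (Corollary \ref{law}).

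It is natural to ask for the same law under weak sequential completeness, the hypothesis used in \cite[Theorem 4.4]{FG1}. Theorem \ref{ex} shows that it fails, even for commutative semisimple algebras with the Schur property. The same construction gives an enAr algebra for which $Q(\mA)$ contains no copy of $\mA^*$. The lack of such an example was pointed out in \cite[Section 2]{FG2}.

The last section is devoted to harmonic analysis. The law holds for all separable closed subalgebras of the measure algebra, the Fourier-Stieltjes algebra and the Segal algebras considered in \cite{FG1}. It also holds for the Beurling algebra of any discrete group, with no condition on the weight. Two Segal algebras show that a cardinality restriction is needed in general.

The criterion also applies outside property (X). For amenable $G$, Lau and Wong \cite{LW} proved that $A(G)$ is Arens regular only if $G$ is finite. For $p\neq2$, the irregularity of $A_p(G)$ was obtained by Forrest \cite{F91,F93} when $G$ is non-discrete or has an infinite Abelian subgroup. For general discrete amenable groups, both \cite{F91} and \cite[Theorem 5.7]{FG1} assume weak sequential completeness. Theorem \ref{Ap} removes this assumption, with $S$ supplied by a martingale. It also extends to all $p$ the theorem of Hu \cite{hu} that $A(G)$ is enAr for non-discrete $G$ with $\kappa(G)\le\chi(G)$.

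\section{Preliminaries and definitions}

Scalars are complex, operators are bounded, $\eta$ is an infinite cardinal and $\cc=2^\omega$. If $\Phi,\Psi\in\mA^{**}$ are the weak$^*$ limits of bounded families $(a_\alpha)$ and $(b_\beta)$ along ultrafilters, their two Arens products are the weak$^*$ limits $\lim_\alpha\lim_\beta a_\alpha b_\beta$ and $\lim_\beta\lim_\alpha a_\alpha b_\beta$. A functional $f\in\mA^*$ is \emph{weakly almost periodic} if the operator $\mA\to\mA^*$ given by the form $(a,b)\mapsto f(ab)$ is weakly compact. These functionals form a closed sub-bimodule $\W(\mA)$ of $\mA^*$. By \cite{pym}, $f\in\W(\mA)$ if and only if $f$ takes the same value on the two products of every pair $\Phi,\Psi$. We identify $Q(\mA)^*$ with $\W(\mA)^\perp\subseteq\mA^{**}$ and write $q\colon\mA^*\to Q(\mA)$ for the quotient map.

\begin{definition}
A Banach space $E$ contains $F$ \emph{almost isometrically} if, for every $r>1$, there is an isomorphism $T$ of $F$ into $E$ with $\|T\|\,\|T^{-1}\|\le r$. The algebra $\mA$ is \emph{almost isometrically enAr} if $Q(\mA)$ contains $\mA^*$ almost isometrically.
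\end{definition}

We use two classical facts about weak compactness.
\begin{itemize}
\item[(W1)] If an operator $T$ on $\ell^\infty(\Gamma)$ is not weakly compact, there are pairwise disjoint sets $\Gamma_n\subseteq\Gamma$ with $\inf_n\|T\one_{\Gamma_n}\|>0$; see \cite[Section VI.1]{DU}.
\item[(W2)] (Grothendieck and Krein.) A bounded matrix $(m(s,t))$ defines a weakly compact operator from $\ell^1$ to $\ell^\infty$ if and only if it has the \emph{double limit property}: $\lim_i\lim_jm(s_i,t_j)=\lim_j\lim_im(s_i,t_j)$ whenever both sides exist.
\end{itemize}

The next lemma combines a theorem of Rosenthal \cite{ros} with the James-type distortion argument used for $\ell^\infty$ by Partington \cite{part}.

\begin{lemma}\label{james}
Let $T\colon\ell^\infty(\Gamma)\to E$ be an operator. Suppose that the unit ball of $\ell^\infty(\Gamma)$ contains disjointly supported functions $g_\lambda$, $\lambda<\eta$, with $\inf_\lambda\|Tg_\lambda\|>0$. Then for every $r>1$ there is an operator $R\colon\ell^\infty(\eta)\to\ell^\infty(\Gamma)$ such that $TR$ is an isomorphism into $E$ with distortion at most $r$.
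\end{lemma}

\begin{proof}
Composing with $c\mapsto\sum c_\lambda g_\lambda$, we may assume that $\Gamma=\eta$ and that the $g_\lambda$ are the unit vectors. For $L\subseteq\eta$ let $s(L)$ be the norm of $T$ on $\ell^\infty(L)$, and put $s=\inf\{s(L):|L|=\eta\}>0$. Given $0<\varepsilon<1/3$, choose $L$ with $|L|=\eta$ and $s(L)<(1+\varepsilon)s$. Split $L$ into $\eta$ sets $L_\lambda$ of cardinality $\eta$, and pick $x_\lambda$ in the unit ball of $\ell^\infty(L_\lambda)$ with $\|Tx_\lambda\|>(1-\varepsilon)s$.

Put $Rc=\sum c_\lambda x_\lambda$, pointwise. Both $Rc$ and $2c_\lambda x_\lambda-Rc$ are supported in $L$ and have norm at most $\|c\|$. Hence
\[2(1-\varepsilon)s|c_\lambda|-(1+\varepsilon)s\|c\|\le\|TRc\|\le(1+\varepsilon)s\|c\|\]
for every $\lambda$. The distortion is thus at most $(1+\varepsilon)/(1-3\varepsilon)$.
\end{proof}

\begin{lemma}\label{card}
Let $\mA$ be a Banach algebra.
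\begin{enumerate}
\item If $Q(\mA)$ has $\ell^\infty(\eta)$ as a quotient and $d(\mA^*)\le2^\eta$, then $\mA$ is enAr.
\item If $Q(\mA)$ contains $\ell^\infty(\eta)$ almost isometrically and $d(\mA)\le\eta$, then $\mA$ is almost isometrically enAr.
\end{enumerate}
\end{lemma}

\begin{proof}
Hausdorff's independent family of $2^\eta$ subsets of $\eta$ yields a copy of $\ell^1(2^\eta)$ in $\ell^\infty(\eta)$. In (i) this copy maps onto $\mA^*$, and we take its preimage in $Q(\mA)$. In (ii), evaluation on a dense subset of the unit ball of $\mA$ embeds $\mA^*$ isometrically in $\ell^\infty(\eta)$.
\end{proof}

Since $\ell^\infty(\eta)$ is injective, a space that contains it also has it as a quotient.

\section{Defects and weakly almost periodic functionals}

The two triangles of \cite{FG1} will be represented by a single functional.

\begin{definition}\label{defect}
Let $Y$ be a closed subspace of a Banach algebra $\mA$. Let $(a_\alpha)$ and $(b_\beta)$ be families in $\mA$ of norm at most $M$, and take limits in $\alpha$ and $\beta$ along ultrafilters $\mathcal U$ and $\mathcal V$. Suppose that both iterated limits of $d_{\alpha\beta}=\dist(a_\alpha b_\beta,Y)$ are zero. Choose $z_{\alpha\beta}\in Y$ with $\|z_{\alpha\beta}-a_\alpha b_\beta\|\le2d_{\alpha\beta}$. The functional $\Theta\in Y^{**}$ given by
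\[\Theta(h)=\lim_\alpha\lim_\beta h(z_{\alpha\beta})-\lim_\beta\lim_\alpha h(z_{\alpha\beta})\qquad(h\in Y^*)\]
is called a \emph{$Y$-defect} with bound $M$.
\end{definition}

The $\mA$-defects are just the differences between the two Arens products of pairs of elements of $\mA^{**}$.

\begin{definition}
A functional $\mu\in\ell^\infty(\Gamma)^*$ is \emph{$\eta$-spread}, with constant $\delta>0$, if for every $\Gamma_0\subseteq\Gamma$ with $|\Gamma_0|<\eta$ there is $f\in\ell^\infty(\Gamma)$ vanishing on $\Gamma_0$ with $\|f\|\le1$ and $|\mu(f)|>\delta$.
\end{definition}

In particular, $\mu$ is $\omega$-spread if and only if $\mu\notin\ell^1(\Gamma)$.

The point of the following lemma is that one spread defect forces $\eta$ others. We write $W_Y$ for the closure of $\W(\mA)|_Y$ in $Y^*$. The \emph{mass} of $x\in\ell^1(\Gamma)$ on a set $F$ is $\sum_{\gamma\in F}|x(\gamma)|$.

\begin{lemma}\label{key}
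Let $S\colon Y\to\ell^1(\Gamma)$ be an operator and let $\Theta$ be a $Y$-defect with bound $M$. Suppose that $S^{**}\Theta$ is $\eta$-spread with constant $\delta$. Then the unit ball of $\ell^\infty(\Gamma)$ contains disjointly supported functions $g_\lambda$, $\lambda<\eta$, such that
\[\dist(S^*g_\lambda,W_Y)\ge\frac{\delta}{4M^2}.\]
\end{lemma}

\begin{proof}
We keep the notation of Definition \ref{defect}.

\smallskip
\textbf{Claim 1:} \emph{Given $h\in Y^*$, one can choose $\alpha_n,\beta_n$ inductively so that the vectors $y_{kn}=z_{\alpha_k\beta_n}-z_{\alpha_n\beta_k}$, $k<n$, satisfy
\begin{equation}\label{sel}
\|y_{kn}-(a_{\alpha_k}b_{\beta_n}-a_{\alpha_n}b_{\beta_k})\|\le\frac4k,\qquad|h(y_{kn})-\Theta(h)|\le\frac2k.
\end{equation}
At each step, $\alpha_n$ and $\beta_n$ may be taken from prescribed members of $\mathcal U$ and $\mathcal V$, depending on the earlier choices.}

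Write $\Theta(h)=L-L'$, where $L$ and $L'$ are the two iterated limits. Put
\[P_k=\{(\alpha,\beta):d_{\alpha\beta}<1/k,\ |h(z_{\alpha\beta})-L|<1/k\},\]
and define $P_k'$ in the same way with $L'$. At step $n$ we require
\begin{align*}
\{\beta:(\alpha_n,\beta)\in P_n\}&\in\mathcal V,&(\alpha_n,\beta_k)&\in P'_k\quad(k<n),\\
\{\alpha:(\alpha,\beta_n)\in P'_n\}&\in\mathcal U,&(\alpha_k,\beta_n)&\in P_k\quad(k<n).
\end{align*}
By the definition of the iterated limits and the earlier steps, the first line holds for all $\alpha_n$ in a member of $\mathcal U$, and the second for all $\beta_n$ in a member of $\mathcal V$. This proves Claim 1.

\smallskip
For such a choice and a free ultrafilter $\mathcal N$ on $\N$, put
\[\Theta_{\mathcal N}(h')=\lim_{k\in\mathcal N}\lim_{n\in\mathcal N}h'(y_{kn})\qquad(h'\in Y^*).\]
By \eqref{sel}, $\Theta_{\mathcal N}(h)=\Theta(h)$ and $\|\Theta_{\mathcal N}\|\le2M^2$. On the restriction of $w\in\W(\mA)$ its value is
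\[\lim_k\lim_nw(a_{\alpha_k}b_{\beta_n})-\lim_k\lim_nw(a_{\alpha_n}b_{\beta_k})=0.\]
Therefore
\begin{equation}\label{low}
\dist(h',W_Y)\ge|\Theta_{\mathcal N}(h')|/2M^2\qquad(h'\in Y^*).
\end{equation}

\textbf{Claim 2:} \emph{The lemma holds if $\eta>\omega$.}

We construct countably supported functions $g_\lambda$ by transfinite induction. At stage $\lambda$, the union $\Gamma_0$ of the previous supports has cardinality less than $\eta$. Choose $f$ vanishing on $\Gamma_0$ with $\|f\|\le1$ and $|\Theta(S^*f)|>\delta$, and apply Claim 1 to $h=S^*f$. Let $g_\lambda$ be $f$ multiplied by the indicator of the countable set $\bigcup_{k<n}\supp Sy_{kn}$. Then $\Theta_{\mathcal N}(S^*g_\lambda)=\Theta_{\mathcal N}(S^*f)=\Theta(S^*f)$, and \eqref{low} applies.

\smallskip
\textbf{Claim 3:} \emph{The lemma holds if $\eta=\omega$.}

Put $s_{\alpha\beta}=Sz_{\alpha\beta}$, and form the pointwise limits
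\[r_\alpha=\lim_\beta s_{\alpha\beta},\quad r=\lim_\alpha r_\alpha,\quad c_\beta=\lim_\alpha s_{\alpha\beta},\quad c=\lim_\beta c_\beta.\]
All of them belong to $\ell^1(\Gamma)$. Fix a finite set $F_0$ off which $r-c$ has mass less than $\delta/2$. Choose $f$ vanishing on $F_0$ with $\|f\|\le1$ and $|\Theta(S^*f)|>\delta$.

We apply Claim 1 to $h=S^*f$, choosing finite sets $F_0\subseteq F_1\subseteq\cdots$ along the way. At step $n$ we take $\alpha_n$ and $\beta_n$ so that each of the vectors
\[r_{\alpha_n}-r,\quad c_{\beta_n}-c,\quad s_{\alpha_k\beta_n}-r_{\alpha_k},\quad s_{\alpha_n\beta_k}-c_{\beta_k}\qquad(k<n)\]
has mass less than $1/n$ on $F_{n-1}$. Pointwise convergence allows this. We then take $F_n$ so that each of them has mass less than $1/n$ off $F_n$. Put $B_n=F_n\setminus F_{n-1}$. For $k<n$,
\begin{align*}
Sy_{kn}=(r-c)&+\bigl[(r_{\alpha_k}-r)-(c_{\beta_k}-c)\bigr]\\
&+\bigl[(s_{\alpha_k\beta_n}-r_{\alpha_k})-(s_{\alpha_n\beta_k}-c_{\beta_k})\bigr].
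\end{align*}
So $Sy_{kn}$ has mass at most $\delta/2+4/k+4/n$ off $F_0\cup B_k\cup B_n$.

For an infinite set $N\subseteq\N$, let $g_N$ be $f$ multiplied by the indicator of $\bigcup_{n\in N}B_n$. If $k,n\in N$, then $f-g_N$ vanishes on $F_0\cup B_k\cup B_n$, and it has norm at most $1$. For a free ultrafilter $\mathcal N$ containing $N$ we obtain
\[|\Theta_{\mathcal N}(S^*g_N)|\ge|\Theta_{\mathcal N}(S^*f)|-\delta/2>\delta/2.\]
It remains to use \eqref{low} and to let $N$ run through infinitely many disjoint infinite sets.
\end{proof}

\begin{theorem}\label{main}
Let $Y$ be a closed subspace of a Banach algebra $\mA$. Suppose that $S^{**}\Theta$ is $\eta$-spread for some operator $S\colon Y\to\ell^1(\Gamma)$ and some $Y$-defect $\Theta$. Then $Y^*/W_Y$ contains $\ell^\infty(\eta)$ almost isometrically. Consequently:
\begin{enumerate}
\item $Q(\mA)$ has $\ell^\infty(\eta)$ as a quotient.
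\item If $d(\mA^*)\le2^\eta$, then $\mA$ is enAr.
\item If $Y=\mA$ and $d(\mA)\le\eta$, then $\mA$ is almost isometrically enAr.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{key}, Lemma \ref{james} applies to $S^*$ followed by the quotient map $Y^*\to Y^*/W_Y$. Restriction maps $Q(\mA)$ onto $Y^*/W_Y$, so (i) follows from the injectivity of $\ell^\infty(\eta)$. The other statements follow from Lemma \ref{card}.
\end{proof}

\begin{remark}
We check that this contains \cite[Theorem 3.9]{FG1}. There the index sets are directed and their tails have cardinality at least $\eta$. An $\ell^1$-base $X$ is the disjoint union of $X_1=\{x_{\alpha\beta}\}$ and $X_2=\{x'_{\alpha\beta}\}$, where
\[\lim_\beta\|x_{\alpha\beta}-a_\alpha b_\beta\|=0\ \text{ for each }\alpha,\qquad\lim_\alpha\|x'_{\alpha\beta}-a_\alpha b_\beta\|=0\ \text{ for each }\beta.\]
Moreover, each element of $X_1$ determines its first index, or each determines its second index. The same is assumed of $X_2$, but we do not need this.

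Let $Y$ be the closed span of $X$ and $S\colon Y\to\ell^1(X)$ the natural isomorphism. Take ultrafilters containing all tails and all complements of sets of cardinality less than $\eta$. They define a $Y$-defect $\Theta$. If $|\Gamma_0|<\eta$ and $f=\one_{X_1\setminus\Gamma_0}$, then $\lim_\alpha\lim_\beta f(x_{\alpha\beta})=1$ and $f(x'_{\alpha\beta})=0$. Hence $\Theta(S^*f)=1$, and $S^{**}\Theta$ is $\eta$-spread.
\end{remark}

Following \cite{FG1,FG2}, we call a bounded sequence $(u_n)$ a \emph{weak bai} if, for each $n$, both $u_nu_m-u_n$ and $u_mu_n-u_n$ tend to $0$ in norm as $m\to\infty$. We call it a \emph{weak TI-sequence} if the same holds for $u_nu_m-u_m$ and $u_mu_n-u_m$.

\begin{corollary}\label{seq}
Let $(u_n)$ be a weak bai or a weak TI-sequence in $\mA$, bounded by $M$. Let $S\colon\mA\to\ell^1(\Gamma)$ be an operator and $C\subseteq\Gamma$. Suppose that $Su_n\to0$ pointwise on $C$ and that $\sum_{\gamma\in C}Su_n(\gamma)\to1$. Then there is $g\in\ell^\infty(\Gamma)$, supported in $C$, with $\|g\|\le1$ and $\|qS^*g\|\ge1/4M^2$. Moreover, $Q(\mA)$ contains $\ell^\infty$ almost isometrically.
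\end{corollary}

\begin{proof}
We may assume that $C=\Gamma$. After passing to a subsequence, there are disjoint finite sets $B_n$ such that the mass of $Su_n$ off $B_n$ tends to $0$. Let $f=\sum(-1)^n\one_{B_n}$, so that $\langle f,Su_n\rangle-(-1)^n\to0$. Let $\Phi$ and $\Psi$ be the weak$^*$ limits of $a_n=u_{2n}$ and $b_n=u_{2n+1}$ along a free ultrafilter. The corresponding defect is $\Theta=\pm(\Phi-\Psi)$, so $|\Theta(S^*f)|=2$. Changing $f$ on a finite set does not affect this value. Thus $S^{**}\Theta$ is $\omega$-spread with constant $1$, and Lemma \ref{key} and Theorem \ref{main} apply.
\end{proof}

\section{Algebras with property (X) and algebras with the Schur property}

\begin{definition}
Let $E$ be a Banach space. We call $\Theta\in E^{**}$ \emph{normal} if $S^{**}\Theta\in\ell^1(\Gamma)$ for every set $\Gamma$ and every operator $S\colon E\to\ell^1(\Gamma)$. The space $E$ has \emph{property} (X) if every normal element of $E^{**}$ belongs to $E$.
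\end{definition}

With $\Gamma=\N$ this is the property of Godefroy and Talagrand \cite{GT}, in the form given by Edgar \cite{edgar}. Allowing arbitrary $\Gamma$, as in \cite{neufang}, can only enlarge the class.

Property (X) is invariant under isomorphisms. It passes to a closed subspace $F$, because $F^{\perp\perp}\cap E=F$. The predual of a von Neumann algebra has it. Indeed, orthogonal projections $(p_\gamma)$ define the operator $a\mapsto(a(p_\gamma))_\gamma$, so a normal $\Theta$ is completely additive, and completely additive functionals lie in the predual \cite[Corollary III.3.11]{tak}. Separable L-embedded spaces also have property (X) \cite{pf}.

We first show that the countable case of our criterion is sharp.

\begin{theorem}\label{char}
For a Banach algebra $\mA$, the following are equivalent.
\begin{enumerate}
\item Some element of $\W(\mA)^\perp$ is not normal.
\item There is an operator $J\colon\ell^\infty\to\mA^*$ such that $qJ$ is an isomorphism into $Q(\mA)$.
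\end{enumerate}
When they hold, $Q(\mA)$ contains $\ell^\infty$ almost isometrically.
\end{theorem}

\begin{proof}
Assume (i), and choose $S\colon\mA\to\ell^1(\Gamma)$ with $S^{**}(\W(\mA)^\perp)\not\subseteq\ell^1(\Gamma)$. Put $T=qS^*$, so that $T^*$ is the restriction of $S^{**}$ to $\W(\mA)^\perp$. We claim that $T$ satisfies the hypothesis of Lemma \ref{james} with $\eta=\omega$.

If $S^{**}\Theta\notin\ell^1(\Gamma)$ for some $\mA$-defect $\Theta$, this is Lemma \ref{key}. Otherwise $T^*$ maps the linear span $D$ of the $\mA$-defects into $\ell^1(\Gamma)$. By Pym's theorem and the bipolar theorem, $D$ is weak$^*$ dense in $\W(\mA)^\perp$. If $T$ were weakly compact, $T^*$ would be weak$^*$-to-weak continuous, and its whole range would lie in the weakly closed subspace $\ell^1(\Gamma)$. This contradicts the choice of $S$. So $T$ is not weakly compact, and the claim follows from (W1). Lemma \ref{james} now gives (ii), with $J=S^*R$, and also the last statement.

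Assume (ii). Let $(e_n)$ be the unit vectors of $\ell^\infty$ and define $S\colon\mA\to\ell^1$ by $Sa=(\langle Je_n,a\rangle)_n$. Then $S^*e_n=Je_n$, so Lemma \ref{james} applies to $T=qS^*$. The adjoint of the resulting isomorphism $TR$ maps onto $(\ell^\infty)^*$. Hence the range of $T^*$ is not separable, and cannot be contained in $\ell^1$.
\end{proof}

\begin{theorem}\label{dich}
Let $\mA$ be a Banach algebra with property \emph{(X)}. Exactly one of the following holds.
\begin{enumerate}
\item $Q(\mA)$ contains $\ell^\infty$ almost isometrically.
\item $I=\W(\mA)^\perp$ is a reflexive closed ideal of $\mA$ with $I^2=\{0\}$, and $Q(\mA)\cong I^*$.
\end{enumerate}
In particular, a non-zero separable $\mA$ with property \emph{(X)} is enAr if and only if $Q(\mA)$ is not reflexive, and it is then almost isometrically enAr.
\end{theorem}

\begin{proof}
The two alternatives clearly exclude each other. Suppose that (i) fails. By Theorem \ref{char} and property (X), $I\subseteq\mA$. The unit ball of $I$ is weak$^*$ compact in $\mA^{**}$, hence weakly compact in $\mA$. So $I=Q(\mA)^*$ is reflexive, and $Q(\mA)\cong I^*$. Since $\W(\mA)$ is a sub-bimodule, $I$ is an ideal.

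Let $x\in I$ and $f\in\mA^*$, and put $g(a)=f(ax)$. The operator given by the form $(a,b)\mapsto g(ab)=f(a(bx))$ factors through $I$ by way of $b\mapsto bx$. It is therefore weakly compact, and $g\in\W(\mA)$. Thus $f(yx)=g(y)=0$ for every $y\in I$, which proves that $I^2=\{0\}$.

For the last statement, alternative (i) and Lemma \ref{card} settle the non-reflexive case. If $Q(\mA)$ is reflexive and $\mA$ is enAr, then $\mA$ is reflexive. It is then Arens regular, which forces $\mA=\{0\}$.
\end{proof}

\begin{corollary}\label{law}
Let $\mA$ be a Banach algebra with property \emph{(X)} that is not Arens regular. Suppose that $\mA$ is semiprime, or that $\W(\mA)$ separates the points of $\mA$.
\begin{enumerate}
\item $Q(\mA)$ contains $\ell^\infty$ almost isometrically.
\item If $d(\mA^*)\le\cc$, then $\mA$ is enAr.
\item If $\mA$ is separable, then it is almost isometrically enAr.
\end{enumerate}
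\end{corollary}

\begin{proof}
Under either hypothesis, alternative (ii) of Theorem \ref{dich} would give $I=\{0\}$, that is, Arens regularity. Now apply Lemma \ref{card}.
\end{proof}

Some algebraic hypothesis is needed here. On $\ell^1\oplus\ell^1\oplus\C z$, with unit vectors $a_n$ and $b_m$ in the first two summands, let $a_nb_m=z$ for $n<m$ and let all other products vanish. Then $Q(\mA)$ is one-dimensional.

Property (X) implies weak sequential completeness, but the next theorem shows that it cannot be replaced by it. The space $Z$ in the proof is in the spirit of Talagrand's Schur space whose bidual contains a Borel functional that is not weak$^*$ continuous \cite{tal}.

\begin{theorem}\label{ex}
For every separable Banach space $E$ there is a separable, commutative, semisimple Banach algebra $\mA$ with the Schur property such that $Q(\mA)$ is isomorphic to $E^*$ and $\mA^*$ contains $\ell^\infty$.
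\end{theorem}

\begin{proof}
Fix a sequence $(e_k)$ in the unit ball of $E$ with dense span, and let $\Delta=\{(k,n,m)\in\N^3:n<m\}$. For $x\colon\Delta\to\C$ put
\[|x|_1=\sum2^{-n}|x(k,n,m)|.\]
When this is finite, define for each finite interval $I\subseteq\N$
\[\sigma_I(x)=\sum_k\ \sum_{n,m\in I,\ n<m}x(k,n,m)e_k,\qquad\text{and put}\quad|x|_2=\sup\sum_j\|\sigma_{I_j}(x)\|,\]
the supremum being over finite families of disjoint finite intervals. Each $\sigma_I$ is $|\cdot|_1$-continuous, so the functions with $\|x\|=|x|_1+|x|_2<\infty$ form a Banach space. Let $Z$ be the closed span in it of the unit vectors $y_{knm}$. Note that $\|y_{knm}\|\le2$, and that
\begin{equation}\label{rows}
\|x\|\le2^{N+1}|x|_1\quad\text{if $x$ is supported in }\{n\le N\}.
\end{equation}

\textbf{Claim 1:} \emph{$Z$ has the Schur property.}

Suppose that $(x_i)$ is normalized and weakly null. The Schur property of $\ell^1$ gives $|x_i|_1\to0$. By \eqref{rows}, for each $N$ the part of $x_i$ on $\{n\le N\}$ tends to $0$ in norm. After passing to a subsequence and perturbing by a norm-null sequence, we may assume that $|x_i|_2\ge1/2$ and that $x_i$ is supported in $\{n,m\in J_i\}$, where the $J_i$ are disjoint finite intervals. Using intervals contained in the $J_i$, we obtain $|\sum t_ix_i|_2\ge\frac12\sum|t_i|$. So $(x_i)$ is an $\ell^1$-base and is not weakly null, a contradiction.

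\smallskip
\textbf{Claim 2:} \emph{There is a surjective operator $\theta\colon Z^*\to E^*$ such that}
\[\lim_n\limsup_m|h(y_{knm})-\theta(h)(e_k)|=0\qquad(h\in Z^*,\ k\in\N).\]

Let $\|h\|\le1$. Take $n<m_1<\dots<m_{2r}$ and $|t_i|=1$, and consider
\[x=\sum_{i=1}^rt_i(y_{k,n,m_{2i-1}}-y_{k,n,m_{2i}}).\]
Only an interval containing $n$ contributes to $|x|_2$, and it contains an initial segment of the $m_i$. Hence $\|x\|\le2^{1-n}r+1$. Choosing the $t_i$ suitably, dividing by $r$ and letting $r\to\infty$, we see that any two cluster points of $(h(y_{knm}))_m$ differ by at most $2^{1-n}$.

Let $h_{kn}$ be the limit of this sequence along a fixed free ultrafilter. Consider $\sum t(k,n)y_{knm}$, with $t$ finitely supported and $m$ large. Only an interval containing $m$ contributes to its seminorm $|\cdot|_2$. Therefore
\begin{equation}\label{est}
\Bigl|\sum_{k,n}t(k,n)h_{kn}\Bigr|\le\sum_{k,n}2^{-n}|t(k,n)|+\max_l\Bigl\|\sum_{n\ge l}\sum_kt(k,n)e_k\Bigr\|.
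\end{equation}
Fix $k$ and take $t(k,n)=\tau_n-\tau_{n-1}$, where $\tau$ is finitely supported, $\tau_0=0$ and $|\tau_n|\le1$. This gives $\sum_n|h_{kn}-h_{k,n+1}|\le3$, so $h_k=\lim_nh_{kn}$ exists.

Next, take $t$ in \eqref{est} supported on a single value of $n$, and let $n\to\infty$. We get $|\sum t_kh_k|\le\|\sum t_ke_k\|$. Thus $\theta(h)(e_k)=h_k$ defines a contraction $\theta$ with the required limit property.

Finally, let $\varphi\in E^*$. On finitely supported $x$, the formula $h(x)=\varphi(\sum x(k,n,m)e_k)$ defines a functional bounded by $\|\varphi\|\,|x|_2$. Its extension to $Z$ satisfies $\theta(h)=\varphi$. Claim 2 is proved.

\smallskip
Let $\mA=\ell^1(\N^2)\oplus_1\ell^1(\N^2)\oplus_1Z$, with unit vectors $a_{kn}$ and $b_{km}$ in the first two summands. This space is separable, has the Schur property, and its dual contains $\ell^\infty$.

To define the product, we represent $\mA$ by functions on the disjoint union of $\Delta$ and two copies of $\N^2$. Put $\varepsilon_{kn}=4^{-k-n}$.
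\begin{itemize}
\item $a_{kn}$ equals $\varepsilon_{kn}$ at the point $(k,n)$ of the first copy and at the points $(k,n,m)$, $m>n$.
\item $b_{km}$ equals $\varepsilon_{km}$ at the point $(k,m)$ of the second copy and at the points $(k,n,m)$, $n<m$.
\item $y_{knm}$ equals $\varepsilon_{kn}\varepsilon_{km}$ at the point $(k,n,m)$.
\end{itemize}
These functions vanish elsewhere. The point evaluations are finite combinations of coordinate functionals, so they extend continuously to $\mA$, and they separate its points. Up to the order of the factors, the non-zero pointwise products are
\begin{gather}
a_{kn}b_{km}=y_{knm}\quad(n<m),\label{p0}\\
\begin{gathered}
a_{kn}^2=\varepsilon_{kn}a_{kn},\qquad b_{km}^2=\varepsilon_{km}b_{km},\qquad y_{knm}^2=\varepsilon_{kn}\varepsilon_{km}y_{knm},\\
a_{kn}y_{knm}=\varepsilon_{kn}y_{knm},\qquad b_{km}y_{knm}=\varepsilon_{km}y_{knm}.
\end{gathered}\label{p1}
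\end{gather}

Write the product as $\pi_0+\pi_1$, where $\pi_0$ comes from \eqref{p0} and $\pi_1$ from \eqref{p1}. The bilinear map $\pi_0$ is clearly bounded. The map $\pi_1$ is a sum of terms $\varphi(u)Pv$ and $\varphi(v)Pu$, where $\varphi$ is a multiple of a coordinate functional and $P$ is a coordinate projection. By \eqref{rows}, the terms indexed by $a_{kn}$, $b_{km}$ and $y_{knm}$ have norms $O(4^{-k}2^{-n})$, $O(4^{-k}2^{-m})$ and $O(4^{-2k-m})$, respectively. So this sum converges absolutely. After its norm is multiplied by a constant, $\mA$ is a commutative Banach algebra. It is semisimple because the point evaluations separate points. Moreover, for each $f\in\mA^*$ the form $f\circ\pi_1$ is a norm limit of forms of finite rank.

\smallskip
\textbf{Claim 3:} \emph{$\W(\mA)=\{f\in\mA^*:\theta(f|_Z)=0\}$.}

Put $h=f|_Z$. By the last observation, $f\in\W(\mA)$ if and only if $f\circ\pi_0$ is weakly compact. By (W2), this happens if and only if the matrix $f(a_{kn}b_{lm})$ has the double limit property. Its entries are $h(y_{knm})$ when $k=l$ and $n<m$, and $0$ otherwise.

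Consider sequences $(k_i,n_i)$ and $(l_j,m_j)$ for which both iterated limits exist. We may assume that each of the four coordinates is constant or tends to infinity. If one of the two sequences of pairs is constant, the limits agree. Unless $k_i$ and $l_j$ equal the same constant $k$, both limits are $0$. There remains the case $k_i=l_j=k$ and $n_i,m_j\to\infty$. Here the limits are $\theta(h)(e_k)$ and $0$, by Claim 2. A diagonal argument provides such sequences for every $k$, and Claim 3 follows.

\smallskip
The map $f\mapsto\theta(f|_Z)$ thus induces an isomorphism of $Q(\mA)$ onto $E^*$.
\end{proof}

\begin{corollary}
Among the separable commutative semisimple Banach algebras with the Schur property there are
\begin{enumerate}
\item one for which $Q(\mA)$ is one-dimensional;
\item one that is not enAr, although $Q(\mA)$ is not reflexive;
\item one that is enAr, although $Q(\mA)$ contains no isomorphic copy of $\mA^*$.
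\end{enumerate}
\end{corollary}

\begin{proof}
Take $E=\C$, $c_0$ and $C[0,1]$, respectively. In (ii), $Q(\mA)\cong\ell^1$ is separable and $\mA^*$ is not. In (iii), $Q(\mA)\cong M[0,1]$ contains $\ell^1(\cc)$, which maps onto $\mA^*$. On the other hand, $M[0,1]$ is weakly sequentially complete, so it does not contain $\ell^\infty$.
\end{proof}

\section{Algebras in harmonic analysis}

Let $G$ be a locally compact group. As usual, $\chi(G)$ is the least cardinality of a base at the identity $e$, and $\kappa(G)$ is the least number of compact sets covering $G$. The space $L^1(G)\cap A(G)$, with the sum of the two norms, is the Segal algebra $S^1A(G)$ under pointwise product and the Lebesgue-Fourier algebra $LA(G)$ under convolution; see \cite[Section 5]{FG1}.

\subsection{Subalgebras and weighted algebras}

\begin{theorem}\label{sub}
Let $\mA$ be a closed subalgebra of $M(G)$, $B(G)$, $S^1A(G)$ or $LA(G)$, or of $\ell^1(\Sigma,w)$, where $w$ is any weight on a weakly cancellative semigroup $\Sigma$. If $\mA$ is not Arens regular, then all the conclusions of Corollary \ref{law} hold.
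\end{theorem}

\begin{proof}
Each of these algebras is a closed subspace of a von Neumann algebra predual; for the Segal algebras use $L^1(G)\oplus_1A(G)$. So $\mA$ has property (X).

The algebras $M(G)$, $B(G)$ and $\ell^1(\Sigma,w)$ have separately weak$^*$ continuous products as duals of $C_0(G)$, $C^*(G)$ and $c_0(\Sigma,1/w)$. These preduals therefore consist of weakly almost periodic functionals. Since $\mA$ admits a continuous injective homomorphism into one of the three algebras, $\W(\mA)$ separates its points.
\end{proof}

This covers every closed ideal of $L^1(G)$ and of $A(G)$ for second countable $G$, with no appeal to an approximate identity. For Beurling algebras the separability assumption can be removed. The following result should be compared with \cite{FG2}, where the weight is diagonally bounded.

\begin{theorem}
Let $w$ be any weight on a discrete group $G$. Then $\mA=\ell^1(G,w)$ is either Arens regular or almost isometrically enAr.
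\end{theorem}

\begin{proof}
By Theorem \ref{sub} we may assume that $G$ is uncountable. By (W2), $f\in\mA^*=\ell^\infty(G,1/w)$ is weakly almost periodic if and only if the matrix $f(st)/w(s)w(t)$ has the double limit property. So if $\mA$ is irregular, some $f\notin\W(\mA)$ is supported in a countable subgroup $H$.

Let $P_x$ be multiplication by $\one_{xH}$. This is a contractive projection on $\mA^*$. It preserves $\W(\mA)$, because $\one_{xH}\in B(G)$, so that the matrix $\one_{xH}(st)$ has the double limit property. The range of $P_x$ contains a translate of $f$, and so it is not contained in $\W(\mA)$. Riesz's lemma gives $g_x$ in this range with $\|g_x\|=1$ and
\[\dist(g_x,\W(\mA))\ge\dist(g_x,P_x\W(\mA))\ge1/2.\]
There are $|G|=d(\mA)$ cosets of $H$, so Lemmas \ref{james} and \ref{card} apply.
\end{proof}

\subsection{The Fig\`a-Talamanca Herz algebras $A_p(G)$}

Let $1<p<\infty$ and $1/p+1/p'=1$. The algebra $A_p(G)$ consists of the sums $\sum g_i*\check f_i$ with $\sum\|f_i\|_p\|g_i\|_{p'}<\infty$, where
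\[g*\check f(y)=\int g(x)f(y^{-1}x)\,dx.\]
It carries the quotient norm and the pointwise product. Its dual is the space $PM_p(G)$ of $p$-pseudomeasures. We write $\langle\mu,u\rangle=\int u\,d\mu$ for $\mu\in M(G)$.

The operators into $\ell^1$ come from Burkholder's inequality \cite{burk}. If $\mathbb E_0,\dots,\mathbb E_N$ are the conditional expectations with respect to a monotone family of $\sigma$-finite $\sigma$-algebras, and $|c_k|\le1$, then $\sum c_k(\mathbb E_{k-1}-\mathbb E_k)$ has norm at most $C_p$ on $L^p$. The constant depends only on $p$. The next lemma transfers this to convolutions by means of Rota's dilation \cite{rota}, as in Stein's Littlewood--Paley theory \cite[Chapter IV]{stein}.

\begin{lemma}\label{rota}
Let $\mu_1,\dots,\mu_N$ be symmetric probability measures on $G$. Put $\nu_0=\delta_e$ and $\nu_k=\mu_1*\dots*\mu_k*\mu_k*\dots*\mu_1$. Then
\[\sum_{k=1}^N|\langle\nu_{k-1}-\nu_k,u\rangle|\le C_p\|u\|\qquad(u\in A_p(G)).\]
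\end{lemma}

\begin{proof}
It suffices to prove the inequality for $u=g*\check f$, with $f,g\in C_c(G)$ and $C_p\|f\|_p\|g\|_{p'}$ on the right. Passing to an open subgroup, we may assume that $G$ is $\sigma$-compact.

Give $G\times G^N$ its Baire $\sigma$-algebra and the measure $dx\otimes\mu_1\otimes\dots\otimes\mu_N$. Put $X_0=x$ and $X_k=s_k\cdots s_1x$. The $\sigma$-algebras generated by $X_k,s_{k+1},\dots,s_N$ are $\sigma$-finite and decrease with $k$. The map $(x,s)\mapsto(X_k,s)$ preserves the measure, so the corresponding conditional expectations satisfy
\[\mathbb E_k[f(X_0)]=\int f(t_1^{-1}\cdots t_k^{-1}X_k)\,d\mu_1(t_1)\cdots d\mu_k(t_k).\]
Since the $\mu_j$, and hence the $\nu_k$, are symmetric,
\[\int\mathbb E_k[f(X_0)]\,g(X_0)=\iint f(yx)g(x)\,dx\,d\nu_k(y)=\langle\nu_k,u\rangle.\]
Burkholder's inequality, with suitable unimodular $c_k$, completes the proof.
\end{proof}

We also need a standard cut-off function.

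\begin{lemma}\label{cut}
Let $K$ be a compact subgroup of $G$ and let $O\supseteq K$ be open. There is $u\in A_p(G)$ with $0\le u\le1$, $\|u\|\le2$ and $\supp u\subseteq O$, such that $u=1$ on a neighbourhood of $K$.
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $V$ of $e$ with $KV=V$ and $VV^{-1}\subseteq O$. Then choose a relatively compact open set $U\supseteq V$ with $\overline UV^{-1}\subseteq O$ and $|U|\le2|V|$, where $|\cdot|$ is left Haar measure. Take $u=|V|^{-1}\one_U*\check\one_V$, that is, $u(y)=|U\cap yV|/|V|$.
\end{proof}

\begin{theorem}\label{Ap}
Let $1<p<\infty$. Suppose that $G$ is non-discrete, or is discrete and has an infinite amenable subgroup. Put $\eta=\max\{\chi(G),\omega\}$.
\begin{enumerate}
\item $PM_p(G)/\W(A_p(G))$ contains $\ell^\infty(\eta)$ almost isometrically.
\item If $\kappa(G)\le2^\eta$, then $A_p(G)$ is enAr.
\item If $\kappa(G)\le\eta$, then $A_p(G)$ is almost isometrically enAr.
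\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i) in three cases.

\smallskip
\textbf{Case 1:} \emph{$G$ is discrete.} Let $H$ be a countably infinite amenable subgroup. Let $\mu$ be a symmetric probability measure with support $H$, and let $\nu_k$ be its $2k$-th convolution power. Convolution by $\mu*\mu$ is a positive contraction on $\ell^2(H)$. By strict convexity its fixed vectors are $H$-invariant, hence zero. Its powers therefore tend strongly to $0$, and $\nu_k\to0$ pointwise.

By Lemma \ref{rota}, $Su=(\langle\nu_{k-1}-\nu_k,u\rangle)_{k\ge1}$ defines an operator $A_p(G)\to\ell^1$. Since $A_p(G)\subseteq c_0(G)$, we have $\sum_kSu(k)=u(e)$.

Let $(F_n)$ be a F\o lner sequence in $H$, and put $u_n=|F_n|^{-1}\one_{F_n}*\check\one_{F_n}$. These functions have norm at most $1$ and finite support in $H$, and they tend to $1$ pointwise on $H$. So they form a weak bai. By dominated convergence, $Su_n(k)\to0$ for each $k$, while $\sum_kSu_n(k)=1$. Corollary \ref{seq} applies.

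\smallskip
\textbf{Case 2:} \emph{$G$ is non-discrete and $\chi(G)=\omega$.} Choose absolutely continuous symmetric probability measures $\mu_k$, with supports shrinking to $e$, such that $\|\mu_n*\mu_k-\mu_k\|\le4^{-n}$ for $k<n$. By telescoping,
\[\|\mu_N*\dots*\mu_k-\mu_k\|\le\sum_{n>k}4^{-n}=4^{-k}/3.\]
Hence $\sigma_k=\mu_k*\mu_k$ is within $4^{-k}$ of $\mu_N*\dots*\mu_k*\mu_k*\dots*\mu_N$. Lemma \ref{rota}, applied to $\mu_N,\dots,\mu_1$ in this order, shows that $Su=(\langle\sigma_{k+1}-\sigma_k,u\rangle)_k$ defines an operator $A_p(G)\to\ell^1$ of norm at most $C_p+1$. Moreover, $\sum_kSu(k)=u(e)-\langle\sigma_1,u\rangle$.

Lemma \ref{cut}, with $K=\{e\}$, gives functions $u_n$ whose supports shrink to $e$ and such that $u_n=1$ on $\supp u_{n+1}$. They form a weak TI-sequence. As $\sigma_k$ has no atoms, $\langle\sigma_k,u_n\rangle\to0$ for each $k$. Corollary \ref{seq} applies again.

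\smallskip
\textbf{Case 3:} \emph{$\chi(G)=\eta>\omega$.} Every neighbourhood of $e$ contains a compact $G_\delta$ subgroup, and $\{e\}$ is not an intersection of fewer than $\eta$ open sets. We can thus construct a strictly decreasing chain $(N_\alpha)_{\alpha<\eta}$ of compact subgroups. At successor steps we intersect with a compact $G_\delta$ subgroup that omits a point of $N_\alpha$, and at limit steps we take intersections.

Let $m_\alpha$ be the Haar probability measure of $N_\alpha$. If $\mu_1,\dots,\mu_N$ are the Haar measures of an increasing chain of compact groups, then $\nu_k=\mu_k$ in Lemma \ref{rota}. Hence $Su=(\langle m_{\alpha+1}-m_\alpha,u\rangle)_{\alpha<\eta}$ defines an operator $A_p(G)\to\ell^1(\eta)$.

Split $\eta$ into the $\eta$ blocks $C_\lambda=\{\lambda+j:j<\omega\}$, where $\lambda$ is zero or a limit ordinal, and fix one block. The group $K=N_{\lambda+\omega}$ has infinite index in each $N_{\lambda+j}$, so $m_{\lambda+j}(K)=0$. By regularity and Lemma \ref{cut}, there are functions $u_n$, equal to $1$ near $K$ and of norm at most $2$, such that $u_n=1$ on $\supp u_{n+1}$ and $0\le\langle m_{\lambda+j},u_n\rangle<1/n$ for $j\le n$. They form a weak TI-sequence, and $Su_n\to0$ pointwise on $C_\lambda$. For fixed $n$, compactness gives $u_n=1$ on $N_{\lambda+j}$ for all large $j$. Therefore
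\[\sum_{\alpha\in C_\lambda}Su_n(\alpha)=1-\langle m_\lambda,u_n\rangle\longrightarrow1.\]
Corollary \ref{seq} provides $g_\lambda$, supported in $C_\lambda$, with $\|g_\lambda\|\le1$ and $\|qS^*g_\lambda\|\ge1/16$. Lemma \ref{james} completes the proof of (i).

\smallskip
The spaces $L^p(G)$, $L^{p'}(G)$ and $A_p(G)$ have density character at most $\max\{\kappa(G),\eta\}$. This and Lemma \ref{card} give (iii). If $\kappa(G)\le2^\eta$, then $L^p(G)$ has at most $2^\eta$ elements. An operator in $PM_p(G)$ commutes with right translations, so it is determined by its values on the indicators of the members of a relatively compact base at $e$. Hence $|PM_p(G)|\le(2^\eta)^\eta=2^\eta$, and Lemma \ref{card} gives (ii).
\end{proof}

\begin{corollary}
Let $G$ be an amenable locally compact group and $1<p<\infty$. Then $A_p(G)$ is Arens regular if and only if $G$ is finite. If $G$ is infinite, then $A_p(G)$ is enAr when $|G|\le\cc$, and almost isometrically enAr when $G$ is $\sigma$-compact.
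\end{corollary}

\subsection{The Segal algebras $S^1A(G)$ and $LA(G)$}

The algebra $S^1A(G)$ is irregular when $G$ is non-discrete, and $LA(G)$ is irregular when $G$ is non-compact; see \cite[Theorems 5.4 and 5.5]{FG1} and the references given there. By Theorem \ref{sub}, they are then almost isometrically enAr if $G$ is second countable. For larger groups they show that the condition on $d(\mA^*)$ in Theorem \ref{main} and Corollary \ref{law} cannot be dropped.

\begin{theorem}
Let $D$ be an infinite discrete Abelian group with $|D|\le\cc$, and let $\mA$ be $S^1A(\T\times D)$ or $LA(\Z\times\widehat D)$.
\begin{enumerate}
\item $\mA$ is enAr if and only if $2^{|D|}=\cc$.
\item If $|D|=\cc$, then $\mA$ is neither Arens regular nor enAr.
\item If $|D|=\omega_1$, then whether $\mA$ is enAr is independent of ZFC.
\end{enumerate}
\end{theorem}

\begin{proof}
The Fourier transform identifies the two algebras, so let $\mA=S^1A(G)$ with $G=\T\times D$. We have $d(\mA)\le|D|$, and the indicators of the cosets $\T\times\{d\}$ span a copy of $\ell^1(D)$. Hence $|\mA^*|=2^{|D|}$. If $2^{|D|}=\cc$, then $\mA$ is enAr by Theorem \ref{sub}.

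Conversely, every functional on $\mA$ has the form $h+T$, with $h\in L^\infty(G)$ and $T\in A(G)^*$. The algebra $\mA$ embeds continuously in $L^2(G)$, so the form $(u,v)\mapsto\int huv$ factors through a Hilbert space. Thus $h\in\W(\mA)$, and $|Q(\mA)|\le|A(G)^*|\le\cc$ by the count at the end of the proof of Theorem \ref{Ap}. If $\mA$ is enAr, it follows that $2^{|D|}\le\cc$.

This proves (i) and (ii). Statement (iii) follows because $2^{\omega_1}=\cc$ is independent of ZFC.
\end{proof}

\begin{remark}
The copies obtained in this paper are almost isometric. We have not proved that they can be made isometric, as they are in the special cases treated in \cite{FG2}. For $p\ne2$, Theorem \ref{Ap} does not decide whether $A_p(G)$ is enAr when $\kappa(G)>2^\eta$, and it does not apply to discrete groups without infinite amenable subgroups.
\end{remark}

\end{document}
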